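\documentclass{amsart}
\usepackage{amssymb,mathtools,geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\renewcommand\P{\mathbb{P}}
\newcommand\eps{\varepsilon}
\newcommand\cx{\preceq_{\mathrm{cx}}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prob}{Problem}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\title{On the sharp form of Talagrand's Convexity Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a random vector in $\R^n$ dominated in convex order by $\frac{3\sqrt3}{2}$ times a standard Gaussian vector is a sum of three standard Gaussian vectors. The method gives the optimal threshold in M. Talagrand's convexity problem: if $A$ has Gaussian measure larger than $\frac12$, then so does some convex body inside $A+A+A$. For sums of four or more copies of $A$, we determine exactly how large a convex body can be guaranteed.
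\end{abstract}
\maketitle

\section{Introduction}

Let $\gamma_n$ be the standard Gaussian measure on $\R^n$, and let $A_{(q)}=A+\cdots+A$ be the Minkowski sum of $q$ copies of a set $A$. M. Talagrand asked in \cite[Problem 2.3]{Tal95} whether, for a universal $q$, the set $A_{(q)}$ contains a large convex body whenever $A$ is large. Hua, Song and Tudose \cite{HST26} proved that it does. This paper is about the quantitative question that remains.

\begin{prob}[Sharp convexity problem]\label{T}
Fix $q\geq3$. How large must $\gamma_n(A)$ be to ensure, in every dimension, that $A_{(q)}$ contains a convex body $K$ with $\gamma_n(K)\geq\frac12$? Above that threshold, how large can $\gamma_n(K)$ be taken?
\end{prob}

Two summands are not enough, even after a dilation \cite[Proposition 2.6]{Tal95}. In \cite[Corollary 1.3]{HST26}, a body of measure $\frac12$ is found in $4(A+A+A)$ when $\gamma_n(A)>\frac56$. Mazhar \cite[Theorem 1.2]{Maz26} found one in $A+A+A$ when $\gamma_n(A)>\frac23$, and Ercan \cite{Erc26} extended this to three different sets. Ercan also reaches smaller measures by using more summands: a dimension-free number for each fixed measure above $\frac12$, and five for balanced sets of measure at least $\frac5{12}$.

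These results rest on the three Gaussians theorem \cite[Theorem 1.1]{HST26}. Write $G$ for a standard Gaussian vector, and $X\cx Y$ if $\E f(X)\leq\E f(Y)$ for all convex $f$. The theorem says that every $X\cx G$ is a sum of three, not necessarily independent, standard Gaussian vectors. In the other direction, such a sum need only satisfy $X\cx3G$.

\begin{prob}[Sharp Gaussian sum problem]\label{S}
Fix $q\geq3$. For which $c\leq q$ is every $X\cx cG$, in every dimension, a sum of $q$ standard Gaussian vectors?
\end{prob}

Our first result closes most of the gap. Put $c_q:=q\sqrt{1-(q-1)^{-2}}$.

\begin{thm}[Sums of Gaussians]\label{thm:gauss}
Let $q\geq3$. Every random vector $X$ in $\R^n$ with $X\cx c_qG$ is a sum of $q$ standard Gaussian vectors. In particular,
$$X\cx\tfrac{3\sqrt3}{2}\,G\quad\Longrightarrow\quad X=G_1+G_2+G_3.$$
\end{thm}

Thus the constant $1$ of \cite{HST26} becomes $2.598\ldots$, while $2.98$ is impossible (Remark \ref{rmk:upper}). For large $q$ we have $c_q=q-O(1/q)$. Sums of three or more uniform variables on $[0,1]$ are characterized exactly by convex order \cite{MWW19}, and Theorem \ref{thm:gauss} is an approximate Gaussian counterpart in all dimensions. It has the following geometric consequence.

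\begin{cor}\label{cor:contract}
Let $q\geq3$. For any Borel set $A\subset\R^n$ with $\gamma_n(A)>1-\frac1q$, there is a convex body $K$ such that $\gamma_n(K)\geq\frac12$ and $c_qK\subset A_{(q)}$.
\end{cor}

By a theorem of Johnston \cite{Joh25}, $c_q$ cannot be replaced by $q$ here. The threshold $1-\frac1q$ comes from a union bound, as does the threshold $\frac23$ above. The main geometric result of this paper removes that loss and answers the first question of Problem \ref{T}. Let $\Phi$ be the standard normal distribution function.

\begin{thm}[Optimal threshold]\label{thm:half}
For any $n\geq1$ and any Borel set $A\subset\R^n$ with $\gamma_n(A)>\frac12$, there is a convex body $K$ such that
$$\gamma_n(K)>\tfrac12\quad\text{and}\quad K\subset A+A+A.$$
More precisely, if $\gamma_n(A)>\Phi(a)$ with $a\geq0$, one can take $\gamma_n(K)>\Phi(3a/2)$.
\end{thm}

If $A$ is a half-space of measure $\Phi(a)$, then $A_{(q)}$ has measure $\Phi(qa)$. So no threshold below $\frac12$ works, whatever the number of summands. The Ehrhard--Borell inequality says that half-spaces minimize $\gamma_n(A_{(q)})$ for given $\gamma_n(A)$. From four summands on, all the measure promised by that inequality can be found in a single convex subset.

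\begin{thm}[Convex Ehrhard inequality]\label{thm:ehrhard}
Let $a\geq0$ and let $A\subset\R^n$ be a Borel set with $\gamma_n(A)>\Phi(a)$. For any $q\geq4$, there is a convex body $K$ such that
$$\gamma_n(K)>\Phi(qa)\quad\text{and}\quad K\subset A_{(q)}.$$
Moreover, $2(A+A+A)$ contains a convex body of measure larger than $\Phi(6a)$.
\end{thm}

Half-spaces show that both bounds are sharp for every $a\geq0$, so Problem \ref{T} is settled for $q\geq4$. Two things are left open. We do not determine the best constant in Problem \ref{S}, and we do not know whether $\Phi(3a/2)$ can be replaced by $\Phi(3a)$ in Theorem \ref{thm:half}.

\subsection{Outline}
All three theorems are deduced from one comparison result, Proposition \ref{prop:key}. It starts from the martingale coupling of \cite{HST26}, whose conditional laws are uniformly log-concave. Adding Gaussian noise bounds the Hessians of their potentials from above as well. We then show that $q$ copies of such a law can be coupled to have constant sum. This lets every summand be correlated with $X$, whereas only one is in \cite{HST26}.

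The martingale representation behind this step is adapted from Song's Lipschitz image lemma \cite{Son26}. Couplings with constant sum are studied under the name of joint mixability \cite{WW16}, and Lemma \ref{lem:polygon} is a matrix version of the polygon condition known there for normal variables.

Theorem \ref{thm:gauss} is derived in Section \ref{sec:gauss}, and the proposition is proved in Section \ref{sec:key}. For the geometric theorems we apply the proposition to the function $\Phi^{-1}(P_t1_A)$, where $P_t$ is the heat semigroup. This is the function used in Borell's proof of the Ehrhard inequality \cite{Bor08}. The difficulty is that $\gamma_n(A)$ is a nonlinear average of it, and linearizing replaces the Gaussian by a reweighted measure. In Section \ref{sec:half} a shear makes the weight log-Lipschitz. In Section \ref{sec:ehrhard} the weight is chosen so that the new measure is a mixture of log-concave ones.

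\section{Basic properties of Gaussian and log-concave measures}

\subsection{Notations}
The letters $G,G'$ denote standard Gaussian vectors in $\R^n$. As in \cite{HST26}, the identity $X=G_1+\cdots+G_q$ means that some coupling of the $G_i$ has a sum distributed as $X$. We write $\varphi=\Phi'$, $u_-=\max(-u,0)$, and $P_tg(y)=\E g(y+\sqrt t\,G)$. In matrix inequalities, a scalar stands for that multiple of the identity $I$.

Given $q\geq3$ and $g\colon\R^n\to\R$, define
$$g^\sharp(x):=\sup\Big\{\frac1q\sum_{i=1}^qg(y_i)\ :\ \frac1q\sum_{i=1}^qy_i=x\Big\}.$$
Then $g\leq g^\sharp$. If $g$ is $L$-Lipschitz and $g^\sharp$ is finite at one point, then $g^\sharp$ is $L$-Lipschitz.

\subsection{Log-concave vectors and convex order}
For $0\leq\alpha\leq\beta$, let $\cL(\alpha,\beta)$ be the class of laws with a smooth density $e^{-V}$ satisfying $\beta^{-1}\leq\Hess V\leq\alpha^{-1}$. When $\alpha=0$ there is no upper bound. By the Brascamp--Lieb inequality \cite{BL76}, such a law has covariance at most $\beta$. If $U$ is independent of $G$, the potential of $U+\sqrt\alpha\,G$ has Hessian $\alpha^{-1}-\alpha^{-2}\Cov(U\mid U+\sqrt\alpha\,G)$. Applying the covariance bound to the conditional law gives
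\begin{equation}\label{eq:conv}
U\in\cL(0,b)\quad\Longrightarrow\quad U+\sqrt\alpha\,G\in\cL(\alpha,\alpha+b).
\end{equation}

We use three further known results. The first is Caffarelli's contraction theorem, applied to the Brenier map and to its inverse.

\begin{thm}[\cite{Caf00}, see also \cite{CP23}]\label{thm:caf}
Every law in $\cL(\alpha,\beta)$ is the image of $\gamma_n$ under a Lipschitz map whose Jacobian matrix is almost everywhere symmetric with spectrum in $[\sqrt\alpha,\sqrt\beta]$.
\end{thm}

\begin{lem}[{\cite{Son26}, see \cite[Lemma 2.3]{HST26}}]\label{lem:lip}
If $\Psi\colon\R^n\to\R^n$ is $L$-Lipschitz, then $\Psi(G)-\E\Psi(G)$ is $L$ times an average of two standard Gaussian vectors. In particular, $\Psi(G)-\E\Psi(G)\cx LG$.
\end{lem}

\begin{prop}[{\cite[Proposition 3.3]{HST26}}]\label{prop:hst}
Let $T$ be finitely supported, with $T\cx(1-\eps)G$ for some $\eps\in(0,1)$. There is a coupling of $T$ and $G$ such that $\E[G\mid T]=T$ and all conditional laws of $G$ given $T$ belong to $\cL(0,1)$.
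\end{prop}

\subsection{The Ehrhard--Borell inequality}
Borell's extension \cite{Bor08} of Ehrhard's inequality \cite{Ehr83} gives, for compact sets $A,B$ of positive measure,
\begin{equation}\label{eq:borell}
\Phi^{-1}(\gamma_n(A+B))\geq\Phi^{-1}(\gamma_n(A))+\Phi^{-1}(\gamma_n(B)).
\end{equation}
We also need two standard consequences of Ehrhard's inequality, see \cite{Kwa94}. If $f$ is convex and integrable, then $\gamma_n(f\leq\E f(G))\geq\frac12$. If $k$ is concave and $L$-Lipschitz, then $k(G)$ has the law of $k^*(\eta)$, where $\eta$ is a standard normal variable and $k^*\colon\R\to\R$ is nondecreasing, concave and $L$-Lipschitz. The last property of $k^*$ is Gaussian isoperimetry.

\begin{lem}\label{lem:z}
Let $A$ be compact with $\gamma_n(A)>0$, let $\Sigma$ be positive definite, and put
$$z_\Sigma(y):=\Phi^{-1}\big(\P(y+\Sigma^{1/2}G\in A)\big).$$
Then $z_\Sigma$ is smooth and $\langle\Sigma\nabla z_\Sigma,\nabla z_\Sigma\rangle\leq1$. If $\sum_{i=1}^qz_\Sigma(y_i)>0$, then $\sum_{i=1}^qy_i\in A_{(q)}$.
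\end{lem}

\begin{proof}
A linear change of variables reduces to $\Sigma=I$. Write $z=z_I$. We have $\varphi(z(y))\nabla z(y)=\E[G1_{A-y}(G)]$. Among sets of given measure, half-spaces maximize the norm of the right side, which is therefore at most $\varphi(z(y))$.

For the last claim, let $B=\sum_{i<q}(A-y_i)$. By \eqref{eq:borell},
$$\gamma_n(B)>\Phi(-z(y_q))=1-\gamma_n(y_q-A).$$
Hence $B$ meets $y_q-A$.
\end{proof}

\subsection{Martingales with pinched covariance}
Let $0<\alpha\leq\beta$ be continuous functions on $[0,1]$. We write $N\in\cM(\alpha,\beta)$ if $N$ has the law of $\int_0^1\Gamma_\tau\,dB_\tau$, where $B$ is a Brownian motion in $\R^n$ and $\Gamma$ is an adapted process of symmetric matrices, continuous on $[0,1)$, with
$$\alpha(\tau)\leq\Gamma_\tau^2\leq\beta(\tau).$$

\begin{lem}\label{lem:M}
Let $Y$ be a random vector in $\R^n$.
\begin{enumerate}
\item If $Y\in\cL(\alpha,\beta)$ with $\alpha>0$, then $Y-\E Y\in\cM(\alpha,\beta)$.
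\item If the law of $Y$ is proportional to $e^f\gamma_n$, where $f$ is the sum of a linear function and an $\eps$-Lipschitz function, then $Y-\E Y\in\cM\big(e^{-2\eps\sqrt{1-\tau}},e^{2\eps\sqrt{1-\tau}}\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\Psi$ be the map of Theorem \ref{thm:caf}. It\^o's formula gives $\Psi(B_1)-\E\Psi(B_1)=\int_0^1\Gamma_\tau\,dB_\tau$ with $\Gamma_\tau=(P_{1-\tau}\nabla\Psi)(B_\tau)$. This matrix is symmetric with spectrum in $[\sqrt\alpha,\sqrt\beta]$.

(2) After translating $Y$ we may assume that $f$ is $\eps$-Lipschitz. We use the F\"ollmer process, as in \cite{EM20}; related estimates for log-Lipschitz densities appear in \cite{FMS24}. Reweight the law of a Brownian path $(Y_\tau)$ by a multiple of $e^{f(Y_1)}$. Then $Y_1$ has the law of $Y$, and $dY_\tau=dB_\tau+\nabla\log P_{1-\tau}e^f(Y_\tau)\,d\tau$ for a Brownian motion $B$. It\^o's formula, applied to the martingale
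$$\E[Y_1\mid\mathcal F_\tau]=Y_\tau+(1-\tau)\nabla\log P_{1-\tau}e^f(Y_\tau),$$
gives $Y_1-\E Y_1=\int_0^1\Gamma_\tau\,dB_\tau$ with $\Gamma_\tau=I+(1-\tau)\Hess\log P_{1-\tau}e^f(Y_\tau)$.

The matrix $\Gamma_\tau$ is the covariance of the probability measure proportional to $e^F\gamma_n$, where $F(w)=f(Y_\tau+\sqrt{1-\tau}\,w)$. The function $F$ is $\delta$-Lipschitz with $\delta=\eps\sqrt{1-\tau}$. Let $\sigma^2$ be the variance of $\langle w,e\rangle$ under this measure, for a unit vector $e$. Integration by parts gives $\sigma^2=1+\Cov(\langle w,e\rangle,\partial_eF)$, so $|\sigma^2-1|\leq\delta\sigma$. Hence $|\log\sigma^2|\leq|\sigma-\sigma^{-1}|\leq\delta$, that is, $e^{-\delta}\leq\Gamma_\tau\leq e^\delta$.
\end{proof}

\subsection{Fixed point lemma}
The following standard form of Brouwer's theorem will be used to control the means of reweighted measures.

\begin{lem}\label{lem:brouwer}
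Let $D$ be a finite set and let $B_R\subset\R^n$ be the closed ball of radius $R$ about the origin. Given continuous maps $F_x\colon(B_R)^D\to\R^n$, $x\in D$, there is $p\in(B_R)^D$ such that $\langle p_x,F_x(p)\rangle=R|F_x(p)|$ for all $x$.
\end{lem}

\begin{proof}
Consider the map sending each $p_x$ to the point of $B_R$ nearest to $p_x+F_x(p)$. At a fixed point, $p_x$ maximizes $\langle\cdot,F_x(p)\rangle$ over $B_R$.
\end{proof}

\section{From convex domination to sums of \texorpdfstring{$q$}{q} Gaussians}\label{sec:gauss}

Here is the comparison result on which the paper rests. Its proof is postponed to Section \ref{sec:key}.

\begin{prop}\label{prop:key}
Let $q\geq3$, let $\alpha,\beta$ be continuous on $[0,1]$ with $0<\alpha\leq\beta\leq(q-1)^2\alpha$, and define $\kappa\geq0$ by
$$\kappa^2=\int_0^1\Big(\alpha(\tau)-\frac{\beta(\tau)}{(q-1)^2}\Big)d\tau.$$
For every Lipschitz function $g$ with $g^\sharp<\infty$, there is a Lipschitz function $h$ with $h^\sharp\leq g^\sharp$ such that
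$$\E g(y+N)\leq\E h(y+T)$$
for all $y\in\R^n$, all $N\in\cM(\alpha,\beta)$ and all $T\cx\kappa G$. In particular, $\E g(N)\leq\E g^\sharp(T)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
Let $T=X/q$. We show that the minimum of $\E|T-\frac1q\sum_iG_i|$, over all couplings of $T$ with $q$ standard Gaussian vectors, is zero. By Kantorovich duality for several marginals \cite{Kel84}, this minimum is attained and equals the supremum of $\frac1q\sum_i\E g_i(G)-\E f(T)$ over bounded continuous functions satisfying
$$\frac1q\sum_{i=1}^qg_i(y_i)-f(x)\leq\Big|x-\frac1q\sum_{i=1}^qy_i\Big|\qquad\text{for all }x,y_1,\ldots,y_q.$$
Given such functions, replace each $g_i$ in turn by the largest function allowed by this constraint. This makes the $g_i$ Lipschitz. Put $g=\frac1q\sum_ig_i$. Averaging the constraint over cyclic permutations of the $y_i$ gives $g^\sharp\leq f$.

Now apply Proposition \ref{prop:key} with $\alpha=\beta=1$ and $N=G$. Here $\kappa=c_q/q$, so $T\cx\kappa G$ and $\E g(G)\leq\E f(T)$. The supremum is therefore zero.
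\end{proof}

\begin{rmk}\label{rmk:upper}
Let $n=1$ and $b=c\sqrt{2/\pi}$. The variable $X=\E[cG\mid\operatorname{sign}G]$ takes the values $\pm b$, and $X\cx cG$. If $X=G_1+\cdots+G_q$, then $\sum_i\min(|G_i|,b)\geq b$ almost surely, so $b\leq q\,\E\min(|G|,b)$. This forces $c<q$. For $q=3$ and $c=2.98$ the inequality fails, since its left side exceeds $2.377$ and its right side is less than $2.377$.
\end{rmk}

\section{Proof of Proposition \ref{prop:key}}\label{sec:key}

Throughout this section, $d=(q-1)^2$.

\subsection{Gaussian vectors with sum zero}

\begin{lem}\label{lem:polygon}
Let $0\leq a\leq b\leq da$, and let $\Sigma_1,\ldots,\Sigma_q$ be symmetric matrices with $a\leq\Sigma_i\leq b$. There is a coupling of vectors $\xi_i\sim\mathcal N(0,\Sigma_i)$ with $\xi_1+\cdots+\xi_q=0$.
\end{lem}

\begin{proof}
The tuples $(\Cov\xi_i)_{i\leq q}$ of centered jointly Gaussian vectors with sum zero form a convex cone. It is closed, because the diagonal blocks of a covariance matrix control the whole matrix. If $(\Sigma_i)$ is not in this cone, separation gives symmetric matrices $H_i$ with $\sum_i\tr(H_i\Sigma_i)>0$ and
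\begin{equation}\label{eq:H}
\sum_i\langle H_iy_i,y_i\rangle\leq0\qquad\text{whenever}\quad\sum_iy_i=0.
\end{equation}
Split $H_i=H_i^+-H_i^-$ into positive and negative parts, and let $E_i$ be the range of $H_i^+$. By \eqref{eq:H}, the sum $E=E_1+\cdots+E_q$ is direct. Let $\Pi_i\colon E\to E_i$ be the associated projections, which need not be orthogonal. Take a standard Gaussian vector $W$ in $E$ and set
$$y_i=q\,\Pi_iW-W,\qquad\text{so that}\quad\sum_iy_i=0.$$
For a unit vector $e\perp E_i$ we have $\E\langle y_i,e\rangle^2=\E\langle W,e\rangle^2\leq1$. For a unit vector $e\in E_i$ we have $\E[\langle y_i,e\rangle\langle W,e\rangle]=q-1$, so $\E\langle y_i,e\rangle^2\geq d$ by the Cauchy--Schwarz inequality. Taking expectations in \eqref{eq:H} yields $d\sum_i\tr H_i^+\leq\sum_i\tr H_i^-$. It follows that
$$\sum_i\tr(H_i\Sigma_i)\leq b\sum_i\tr H_i^+-a\sum_i\tr H_i^-\leq0,$$
a contradiction.
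\end{proof}

\subsection{From pinched martingales to Gaussians}

\begin{lem}\label{lem:smooth}
Let $\alpha,\beta,\kappa,g$ be as in Proposition \ref{prop:key}, and put $v=\frac d{d-1}\kappa^2$. There is a Lipschitz function $g_1$ with $g_1^\sharp\leq g^\sharp$ such that $\E g(y+N)\leq P_vg_1(y)$ for all $y$ and all $N\in\cM(\alpha,\beta)$.
\end{lem}

\begin{proof}
For $0\leq a\leq b$ and $f$ Lipschitz, define
$$Q_{a,b}f(y):=\sup_{a\leq\Sigma\leq b}\E f(y+\Sigma^{1/2}G).$$
This operator is monotone and does not increase Lipschitz constants. Lemma \ref{lem:polygon} shows that
\begin{equation}\label{eq:Q1}
(Q_{a,b}f)^\sharp\leq f^\sharp\qquad\text{if }b\leq da.
\end{equation}
Writing $\Sigma=wI+(\Sigma-wI)$ and moving the supremum inside the expectation, we also get
\begin{equation}\label{eq:Q2}
Q_{a,b}P_{w'}f\leq P_{w+w'}Q_{a-w,b-w}f\qquad\text{if }0\leq w\leq a,\ w'\geq0.
\end{equation}

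Fix an integer $J$. For $0\leq j<J$ put
$$a_j=\frac{\alpha(j/J)}J,\qquad b_j=\frac{\beta(j/J)}J,\qquad w_j=\frac{da_j-b_j}{d-1}.$$
Then $0\leq w_j\leq a_j$ and $b_j-w_j=d(a_j-w_j)$. Moreover $v_J:=\sum_jw_j\to v$ as $J\to\infty$. By \eqref{eq:Q1}, the function
$$f_J:=Q_{a_0-w_0,\,b_0-w_0}\cdots Q_{a_{J-1}-w_{J-1},\,b_{J-1}-w_{J-1}}\,g$$
satisfies $f_J^\sharp\leq g^\sharp$.

Let $N=\int_0^1\Gamma_\tau\,dB_\tau\in\cM(\alpha,\beta)$. The Riemann sums $N_J=\sum_j\Gamma_{j/J}(B_{(j+1)/J}-B_{j/J})$ converge to $N$ in $L^2$. Given the past, the $j$-th term is a centered Gaussian vector with covariance between $a_j$ and $b_j$. Conditioning backwards in $j$ and then using \eqref{eq:Q2} repeatedly, we find
$$\E g(y+N_J)\leq Q_{a_0,b_0}\cdots Q_{a_{J-1},b_{J-1}}\,g(y)\leq P_{v_J}f_J(y).$$
The functions $f_J$ do not depend on $N$ and are uniformly Lipschitz. They are locally bounded uniformly in $J$, since $P_{\sum_j(a_j-w_j)}\,g\leq f_J\leq g^\sharp$. Any locally uniform subsequential limit $g_1$ has the required properties.
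\end{proof}

\subsection{From Gaussians to dominated vectors}
Let $g_1$ and $v$ be given by Lemma \ref{lem:smooth}. If $\kappa=0$, take $h=g_1$. Otherwise, apply Lemma \ref{lem:smooth} again, this time to $g_1$ with the constant bounds $(v/d,v)$. The integral defining $\kappa$ vanishes for these bounds. We obtain a Lipschitz function $h$ with $h^\sharp\leq g^\sharp$ and
\begin{equation}\label{eq:h}
\E g_1(y+N')\leq h(y)\qquad\text{for all }y\text{ and all }N'\in\cM(v/d,v).
\end{equation}
It remains to prove that $P_vg_1(y)\leq\E h(y+T)$ for $T\cx\kappa G$.

Such a $T$ is the limit in $L^1$ of $(1-\frac1j)\E[T\mid\mathcal F_j]$, for suitable finite $\sigma$-algebras $\mathcal F_j$. As $h$ is Lipschitz, we may assume that $T$ is finitely supported and that $T\cx(1-\eps)\kappa G$. Couple $T/\kappa$ with $G$ by Proposition \ref{prop:hst}, take $G'$ independent of both, and set
$$Y=\kappa G+\sqrt{v/d}\;G'.$$
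Since $\kappa^2+v/d=v$, we have $Y\sim\mathcal N(0,vI)$. Given $T=x$, the vector $Y$ has mean $x$, and its law is in $\cL(v/d,v)$ by \eqref{eq:conv}. Lemma \ref{lem:M}(1) and \eqref{eq:h} give $\E[g_1(y+Y)\mid T]\leq h(y+T)$. Taking expectations completes the proof. \qed

\section{Proof of the optimal threshold}\label{sec:half}

By inner regularity, the set $A$ in Corollary \ref{cor:contract} and in Theorems \ref{thm:half} and \ref{thm:ehrhard} may be assumed compact, and we do so from now on. Since $a$ can be increased slightly, it is enough to prove the two theorems with non-strict lower bounds on $\gamma_n(K)$.

\subsection{Extracting a convex body}
The second part of the next lemma refines M. Talagrand's Hahn--Banach argument in \cite[Section 5]{HST26}. It is essentially due to Mazhar \cite{Maz26} and Ercan \cite{Erc26}.

\begin{lem}\label{lem:extract}
Let $S\subset\R^n$ be compact.
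\begin{enumerate}
\item Let $b>0$. Suppose that every finite $D\subset\R^n\setminus S$ is disjoint from some convex set of Gaussian measure at least $b$. Then $S$ contains a convex body of measure at least $b$.
\item If $\P(X\in S)>0$ for every $X\cx G$, then $S$ contains a convex body of measure at least $\frac12$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix a dense sequence in $\R^n\setminus S$, and let $K_j$ be a convex set of measure at least $b$ avoiding its first $j$ terms. By Blaschke's selection theorem, a subsequence of the closures converges locally to a closed convex set $K$, and $\gamma_n(K)\geq b$ by Fatou's lemma. Along this subsequence, each interior point of $K$ eventually lies in $K_j$. So the interior of $K$ avoids the dense sequence, and $K\subset S$.

(2) Let $D\subset\R^n\setminus S$ be finite and nonempty. The vectors $(f(x)-\E f(G))_{x\in D}$, with $f$ convex and integrable, form a convex cone in $\R^D$. If it missed the open positive orthant, separation would give a random vector $X\cx G$ with values in $D$, contrary to the assumption. So some convex $f$ exceeds $\E f(G)$ on all of $D$. The convex set $\{f\leq\E f(G)\}$ has measure at least $\frac12$, and (1) applies.
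\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:contract}]
If $X\cx G$, then $c_qX=G_1+\cdots+G_q$ by Theorem \ref{thm:gauss}. By the union bound, all the $G_i$ lie in $A$ with positive probability. Apply Lemma \ref{lem:extract}(2) to $S=c_q^{-1}A_{(q)}$.
\end{proof}

For the rest of this section, $q=3$ and $\gamma_n(A)>\Phi(a)$ with $a\geq0$.

\subsection{A shear}
Put $R=\sqrt3/2$. For $p\in\R^n$ with $|p|\leq R$, set
$$\Sigma_p=\tfrac23I+\tfrac19pp^T,\qquad\sigma_p=\sqrt{1-|p|^2/3}\ \geq R,$$
and let $z_p=z_{\Sigma_p}$ be the function of Lemma \ref{lem:z}. The gradient bound in that lemma gives $|\langle p,\nabla z_p\rangle|/3<\frac12$. So $r\mapsto r-z_p(y-rp/3)$ has derivative at least $\frac12$, and the equation
$$\zeta_p(y)=z_p\big(y-\zeta_p(y)\,p/3\big)$$
defines a function $\zeta_p(y)$, smooth in $(p,y)$. It satisfies
\begin{equation}\label{eq:equiv}
r<\zeta_p(y)\quad\Longleftrightarrow\quad r<z_p(y-rp/3).
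\end{equation}

\begin{lem}\label{lem:shear}
For $|p|\leq R$, the following hold.
\begin{enumerate}
\item If $\zeta_p^\sharp(x)>0$, then $3x\in A_{(3)}$.
\item $|\nabla\zeta_p+p/2|\leq3R/2$. In particular, $\zeta_p$ and $\zeta_p^\sharp$ are $2R$-Lipschitz.
\item The function $\psi_p(y):=(\zeta_p(y)-\langle p,y\rangle)/\sigma_p$ satisfies $\E\,\Phi\big(\psi_p(G/\sqrt3)\big)=\gamma_n(A)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $\sum_iy_i=3x$ and $\sum_i\zeta_p(y_i)>0$. Choose $r_i<\zeta_p(y_i)$ with $\sum_ir_i=0$. By \eqref{eq:equiv} we have $\sum_iz_p(y_i-r_ip/3)>0$. Lemma \ref{lem:z} then gives $3x=\sum_i(y_i-r_ip/3)\in A_{(3)}$.

(2) Let $w$ be the gradient of $z_p$ at $y-\zeta_p(y)p/3$, and let $\omega=\langle p,w\rangle/3$. Then $\nabla\zeta_p(y)=w/(1+\omega)$, and $\frac23|w|^2+\omega^2\leq1$ by Lemma \ref{lem:z}. Therefore
$$|\nabla\zeta_p|^2+\langle p,\nabla\zeta_p\rangle=\frac{|w|^2+3\omega(1+\omega)}{(1+\omega)^2}\leq\frac32,$$
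and $|\nabla\zeta_p+p/2|^2\leq\frac32+\frac3{16}=(3R/2)^2$. The function $\zeta_p^\sharp$ is finite somewhere by (1), because $A_{(3)}$ is bounded.

(3) Let $Y=G/\sqrt3$, let $\eta$ be an independent standard normal variable, and put $r=\langle p,Y\rangle+\sigma_p\eta$. Then $r$ is standard normal. The Gaussian vector $Y-rp/3$ is uncorrelated with $r$, hence independent of it, and has covariance $\frac13I-\frac19pp^T=I-\Sigma_p$. By \eqref{eq:equiv},
\[\E\,\Phi(\psi_p(Y))=\P\big(r<\zeta_p(Y)\big)=\P\big(r<z_p(Y-rp/3)\big)=\E\,\Phi\big(z_p(Y-rp/3)\big)=\gamma_n(A).\qedhere\]
\end{proof}

\subsection{A log-Lipschitz weight}
The next inequality linearizes the average in Lemma \ref{lem:shear}(3).

\begin{lem}\label{lem:weight}
For $a\geq0$ and $u\in\R$, we have $\Phi(a+u)-\Phi(a)\leq\varphi(a)\,u\,e^{-0.3u_-}$.
\end{lem}

\begin{proof}
For $u\geq0$ this follows from concavity. For $u=-w<0$ we have $\Phi(a)-\Phi(a-w)=\varphi(a)\int_0^we^{ax-x^2/2}dx$. So it suffices to show that
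$$F_1(w):=\int_0^we^{-x^2/2}dx\ \geq\ F_2(w):=we^{-0.3w}\qquad\text{for }w>0.$$
Jensen's inequality gives $F_1(w)\geq we^{-w^2/6}$, which settles $w\leq1.8$. The function $F_1$ is increasing, and $F_2$ increases up to its maximum at $10/3$. The remaining range is covered by
\[F_1(1.8)>1.16>F_2(2),\qquad F_1(2)>1.19>F_2(2.5),\qquad F_1(2.5)>1.23>F_2(10/3).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:half}]
For $|p|\leq R$, let $\nu_p$ be the probability measure proportional to $e^{f_p}\mathcal N(0,I/3)$, where $f_p=-0.3\,(\psi_p-a)_-$. Lemmas \ref{lem:shear}(3) and \ref{lem:weight}, with the assumption $\gamma_n(A)>\Phi(a)$, give
$$\int\psi_p\,d\nu_p>a.$$
The mean $m_p$ of $\nu_p$ is continuous in $p$, by dominated convergence. Use Lemma \ref{lem:brouwer} to fix $p$ with $\langle p,m_p\rangle=R|m_p|$. For this $p$, Lemma \ref{lem:shear}(2) gives
$$\langle\nabla\zeta_p,m_p\rangle\leq\tfrac32R|m_p|-\tfrac12\langle p,m_p\rangle=\langle p,m_p\rangle.$$
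Hence, if $Y\sim\nu_p$ and $N=Y-m_p$, then
\begin{equation}\label{eq:positive}
\E\zeta_p(N)\geq\E\zeta_p(Y)-\langle p,m_p\rangle=\sigma_p\int\psi_p\,d\nu_p>Ra.
\end{equation}

Next we check that Proposition \ref{prop:key} applies to $N$. Almost everywhere, $\nabla f_p=0.3\,(w-p)/\sigma_p$, where $w$ is either $\nabla\zeta_p$ or $p$. Both lie in the ball of radius $3R/2$ about $-p/2$. Since $\sigma_p\geq R$, the function $f_p$ is $0.45$-Lipschitz up to a linear function. As $0.45/\sqrt3<\eps:=0.26$, Lemma \ref{lem:M}(2) applied to $\sqrt3\,Y$ shows that $N\in\cM(\alpha,\beta)$ with
$$\alpha(\tau)=\tfrac13e^{-2\eps\sqrt{1-\tau}},\qquad\beta(\tau)=\tfrac13e^{2\eps\sqrt{1-\tau}}.$$
Here $\beta/\alpha\leq e^{1.04}<4$. Note that $\int_0^1\sqrt{1-\tau}\,d\tau=\frac23$. We bound $\int\alpha$ by Jensen's inequality, and $\int\beta$ by the inequality $e^{2\eps u}\leq1-u+ue^{2\eps}$ on $[0,1]$. This gives
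$$3\kappa^2=3\int_0^1\Big(\alpha-\frac\beta4\Big)\geq e^{-4\eps/3}-\frac14\Big(\frac13+\frac23e^{2\eps}\Big)>0.706-0.364>\frac13.$$
Thus $\kappa>\frac13$.

Now let $X\cx G$. Then $X/3\cx\kappa G$, so Proposition \ref{prop:key} and \eqref{eq:positive} yield $\E\zeta_p^\sharp(X/3)>Ra$. Hence $\zeta_p^\sharp(X/3)>Ra$ with positive probability. On this event, Lemma \ref{lem:shear}(1) and (2) show that $X$ belongs to the compact set
$$S=\{x\ :\ x+b\in A_{(3)}\text{ for all }|b|\leq3a/2\}.$$
By Lemma \ref{lem:extract}(2), $S$ contains a convex body of measure at least $\frac12$. Its closed $\frac{3a}2$-neighborhood is a convex body in $A_{(3)}$, and has measure at least $\Phi(3a/2)$ by Gaussian isoperimetry.
\end{proof}

\section{Proof of the convex Ehrhard inequality}\label{sec:ehrhard}

We prove both claims of Theorem \ref{thm:ehrhard} together. Let $\rho=1/q$ if $q\geq4$, and $\rho=1/6$ if $q=3$. We must find a convex body of measure at least $\Phi(a/\rho)$ in $(q\rho)^{-1}A_{(q)}$. Suppose that there is none. By Lemma \ref{lem:extract}(1), there is a finite set $D$, disjoint from $\frac1qA_{(q)}$, such that
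\begin{equation}\label{eq:D}
\P(\rho G\in K)<\Phi(a/\rho)\qquad\text{for every convex set }K\text{ disjoint from }D.
\end{equation}
Put
$$s=\tfrac18,\qquad t=\tfrac78,\qquad\sigma^2=s-\rho^2,\qquad L=t^{-1/2},\qquad z=z_{tI}.$$
By Lemma \ref{lem:z}, the functions $z$ and $z^\sharp$ are $L$-Lipschitz, and $z^\sharp\leq0$ on $D$. We will construct a probability measure $\nu$, with mean $m$, for which $\int z\,d\nu>z^\sharp(m)$, and then deduce the opposite inequality from Proposition \ref{prop:key}.

\subsection{Comparison with affine functions}
Given $p=(p_x)_{x\in D}$ with all $|p_x|\leq L$, define
$$\ell_x(y)=\langle p_x,x-y\rangle,\qquad\tilde\ell_x=\frac{\ell_x}{\sqrt{1+\sigma^2|p_x|^2}},\qquad k=\min_{x\in D}\tilde\ell_x.$$
Note that $\E\,\Phi(\ell_x(y+\sigma G))=\Phi(\tilde\ell_x(y))$. The function $k$ is concave, with Lipschitz constant at most $(t+\sigma^2)^{-1/2}=(1-\rho^2)^{-1/2}$.

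Let $U\sim\mathcal N(0,\rho^2I)$. As recalled after \eqref{eq:borell}, $k(U)$ has the law of $k^*(\eta)$, where $k^*$ is nondecreasing, concave and $\rho(1-\rho^2)^{-1/2}$-Lipschitz. The convex set $\{k>0\}$ is disjoint from $D$, so \eqref{eq:D} gives $k^*(-a/\rho)\leq0$. Hence $k^*(u)\leq b(u+a/\rho)$ for some $0\leq b\leq\rho(1-\rho^2)^{-1/2}$, and
\begin{equation}\label{eq:k}
\E\,\Phi(k(U))\leq\Phi\Big(\frac b{\sqrt{1+b^2}}\cdot\frac a\rho\Big)\leq\Phi(a).
\end{equation}

Fix $\Lambda>0$ with $|D|/\Lambda<\gamma_n(A)-\Phi(a)$. Given $U$, choose $X\in D$ with probabilities proportional to $e^{-\Lambda\tilde\ell_x(U)}$, a softmax rule like the one in \cite{HST26}. Then
$$0\leq\E[\tilde\ell_X(U)-k(U)\mid U]\leq|D|\sup_{u\geq0}ue^{-\Lambda u}\leq|D|/\Lambda.$$
Let $Y=U+\sigma G'$, with $G'$ independent of $(U,X)$. Since $Y\sim\mathcal N(0,sI)$ and $s+t=1$, inequality \eqref{eq:k} gives, for every $p$,
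\begin{equation}\label{eq:gap}
\E\,\Phi(\ell_X(Y))=\E\,\Phi(\tilde\ell_X(U))<\gamma_n(A)=\E\,\Phi(z(Y)).
\end{equation}
Let $\mu_x$ be the law of $Y$ given $X=x$. As $\P(X=x\mid U)$ is a log-concave function of $U$, we have $\mu_x\in\cL(\sigma^2,s)$ by \eqref{eq:conv}.

\subsection{Choice of the measure}
Let $\lambda=\varphi/\Phi=(\log\Phi)'$. It is classical that $-1<\lambda'<0$, and so $(\log\lambda)''=-1-\lambda'$ also lies in $(-1,0)$. Concavity of $\log\Phi$ gives, for all real $u$ and $\ell$,
\begin{equation}\label{eq:log}
\Phi(u)-\Phi(\ell)\leq\Phi(u)\log\frac{\Phi(u)}{\Phi(\ell)}\leq\Phi(u)\lambda(\ell)(u-\ell).
\end{equation}
Define probability measures
$$\pi_x\propto\lambda(\ell_x)\,\mu_x,\qquad\nu_x\propto\Phi(z)\,\pi_x.$$
The mean $m_x$ of $\nu_x$ is continuous in $p$, by dominated convergence. Use Lemma \ref{lem:brouwer} to fix $p$ such that $\ell_x(m_x)=\langle p_x,x-m_x\rangle=L|x-m_x|$ for all $x\in D$. By \eqref{eq:gap} and \eqref{eq:log}, some $x\in D$ satisfies $\int(z-\ell_x)\,d\nu_x>0$. We fix this $x$ and drop it from the notation. Since $z^\sharp(x)\leq0$,
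\begin{equation}\label{eq:nu}
\int z\,d\nu>L|x-m|\geq\max\big(0,z^\sharp(m)\big).
\end{equation}
Since $|p_x|^2\leq1/t$, we also have
\begin{equation}\label{eq:pi}
\pi\in\cL\big((\sigma^{-2}+t^{-1})^{-1},\,s\big).
\end{equation}

\begin{lem}\label{lem:theta}
The number $\theta:=\int\Phi(z)\,d\pi$ is larger than $\frac25$.
\end{lem}

\begin{proof}
By \eqref{eq:pi} and Theorem \ref{thm:caf}, the law of $z$ under $\pi$ is that of $F(G)$, where $|\nabla F|^2\leq s/t=\frac17$. Put $b=\E F(G)$ and $w=\Phi^{-1}(\theta)$. Recall the Gaussian covariance identity
$$\Cov(F(G),H(G))=\int_0^1\E\big\langle\nabla F(G),\nabla H(uG+\sqrt{1-u^2}\,G')\big\rangle\,du,$$
where $G'$ is independent of $G$. With $H=F$, it bounds the variance of $F(G)$ by $\frac17$. With $H=\Phi\circ F$, it combines with \eqref{eq:nu} to give
$$0<\E[F(G)\Phi(F(G))]\leq b\theta+\tfrac17\E\varphi(F(G))\leq b\theta+\tfrac17\varphi(w).$$
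The last step uses the concavity of $\varphi\circ\Phi^{-1}$. Thus $b>-\lambda(w)/7$. On the other hand, $(\log\Phi)''\geq-1$ implies
$$\log\Phi(w)\geq\E\log\Phi(F(G))\geq\log\Phi(b)-\tfrac1{14}.$$

Suppose that $w\leq-\frac14$. Since $0.79<\lambda(0)<0.8$, we have $\lambda(w)\leq0.8-w$. Therefore $b>b_0:=(w-0.8)/7$, and $w+0.1\leq b_0<0$. But then
$$\log\Phi(b)-\log\Phi(w)\geq\int_w^{b_0}\lambda\geq0.079>\tfrac1{14},$$
a contradiction. So $\theta>\Phi(-\frac14)>\frac25$.
\end{proof}

\subsection{Decomposition into log-concave measures}
Let $W\sim\pi$ and $Z=W+\sqrt t\,G$, with $G$ independent of $W$. Since $\P(Z\in A\mid W)=\Phi(z(W))$, the event $\{Z\in A\}$ has probability $\theta$, and $\nu$ is the law of $W$ given this event. By \eqref{eq:pi}, every conditional law of $W$ given $Z$ belongs to $\cL(\alpha,\beta)$, where
$$\alpha=(\sigma^{-2}+2t^{-1})^{-1},\qquad\beta=(s^{-1}+t^{-1})^{-1}=\tfrac7{64}.$$

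We first control the means $M=\E[W\mid Z]$ of these laws. As a function of $Z$, the vector $M$ has Jacobian $t^{-1}\Cov(W\mid Z)\leq\beta/t=s$. By \eqref{eq:conv} and Theorem \ref{thm:caf}, $Z$ is a $1$-Lipschitz image of a standard Gaussian vector. So $M-\E M\cx sG$ by Lemma \ref{lem:lip}.

Let $\xi$ have the law of $M-m$ given $Z\in A$, and let $m'=\E[M\mid Z\notin A]$. Since $\E M=\theta m+(1-\theta)m'$, we have
$$\theta(M-m)=\theta(M-\E M)+(1-\theta)(m'-\E M).$$
For convex $f$, two applications of Jensen's inequality give
$$\E f(\theta\xi)\leq\theta\,\E[f(M-\E M)\mid Z\in A]+(1-\theta)f(m'-\E M)\leq\E f(M-\E M).$$
Thus $\xi\cx(s/\theta)G$, and Lemma \ref{lem:theta} yields $\xi\cx\frac5{16}G$.

Take independent copies $\xi_1,\ldots,\xi_q$ of $\xi$, and set $T_i=-\frac1{q-1}\sum_{j\neq i}\xi_j$. Then $T_i$ is independent of $\xi_i$, and
$$\sum_{i=1}^q(\xi_i+T_i)=0,\qquad T_i\cx\frac5{16\sqrt{q-1}}\,G.$$
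Proposition \ref{prop:key} applies to the $T_i$ provided that
$$\frac{25}{256(q-1)}+\frac7{64(q-1)^2}\leq\alpha.$$
For $q\geq4$ we have $\sigma^2\geq\frac1{16}$, so $\alpha\geq\frac7{128}>0.054$, while the left side is less than $0.045$. For $q=3$ we have $\sigma^2=\frac7{72}$, so $\alpha=\frac7{88}>0.079$, while the left side is $\frac{39}{512}<0.077$.

Let $h$ be the function given by Proposition \ref{prop:key} for $g=z$. For each value of $Z$, the conditional law of $W-M$ is in $\cM(\alpha,\beta)$ by Lemma \ref{lem:M}(1). Apply the proposition with $y=M$ and $T=T_i$, and average over $Z$ conditioned on $Z\in A$. This gives $\int z\,d\nu\leq\E h(m+\xi_i+T_i)$ for each $i$. Averaging over $i$,
$$\int z\,d\nu\leq\E\Big[\frac1q\sum_{i=1}^qh(m+\xi_i+T_i)\Big]\leq h^\sharp(m)\leq z^\sharp(m).$$
This contradicts \eqref{eq:nu} and proves Theorem \ref{thm:ehrhard}. \qed

\end{document}
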